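\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hstar}{h^{*}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title[Magic positivity by principal truncation]{Magic positivity of zonotopal classes\\ by principal truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

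\begin{document}

\begin{abstract}
Li proved that the Snapper polynomial of a zonotopal class in the $K$-ring of a loopless matroid is magic positive, and hence that its $\hstar$-polynomial is real-rooted. We give a short proof that starts from the defining relations of the Chow ring. The simplicial generators act by principal truncations, these truncations commute, and the theorem follows by an induction with two cases. The proof does not use the dragon Hall--Rado formula, the Dilworth truncation, or shellability. With one power series identity added, it also covers saturated classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

By a theorem of Snapper \cite{Snapper}, the Euler characteristic of the $q$th power of a line bundle on a projective variety depends polynomially on $q$. For a nef line bundle on a toric variety one obtains an Ehrhart polynomial, so positivity questions from Ehrhart theory make sense for Snapper polynomials as well.

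We are concerned with two such properties. A real polynomial $f$ of degree $d$ is \emph{magic positive} \cite{FH} when
\[
  f(q)=\sum_{i=0}^d m_i\,q^i(1+q)^{d-i}\qquad\text{with all } m_i\geqslant0 .
\]
Br\"and\'en \cite[Theorem 4.2]{Branden} showed that in this case the polynomial
\[
  (\W f)(t)\coloneqq(1-t)^{d+1}\sum_{q\geqslant0}f(q)\,t^q
\]
is \emph{real-rooted}.

Larson, Li, Payne and Proudfoot \cite{LLPP} attached to each loopless matroid $\M$ on $E$ a ring $K(\M)$, line bundle classes $\cL_F\in K(\M)$ indexed by the nonempty flats, and an Euler characteristic $\chi(\M,-)\colon K(\M)\to\Z$. Write a lattice generalized permutohedron $P\subseteq\R^E$ as a signed Minkowski sum $\sum_S y_S\Delta_S$ of coordinate simplices. It determines integer weights on the flats of rank at least $2$, and a class:
\[
  \omega(F)\coloneqq\sum_{\cl_{\M}(S)=F}y_S,
  \qquad
  \cL_P\coloneqq\bigotimes_{\rk_{\M}(F)\geqslant2}\cL_F^{\otimes\omega(F)} .
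\]
The \emph{Snapper polynomial} of this class is $\chi_{\M,P}(q)\coloneqq\chi(\M,\cL_P^{\otimes q})$, and its \emph{$\hstar$-polynomial} is $\hstar_{\M,P}\coloneqq\W\chi_{\M,P}$ \cite{EL}. Following Li \cite{Li}, we call $\cL_P$ \emph{zonotopal} when $\omega\geqslant0$ and $\omega$ vanishes away from the \emph{lines}, the flats of rank $2$. Our purpose is to give a simpler proof of the main theorem of \cite{Li}.

\begin{theorem}[{\cite[Theorem 1.1]{Li}}; Theorem \ref{thm:zonotopal} below]\label{thm:main}
For every loopless matroid $\M$ and every zonotopal class $\cL_P\in K(\M)$, the polynomial $\chi_{\M,P}(q)$ is magic positive and $\hstar_{\M,P}(t)$ is real-rooted.
\end{theorem}

Li's proof has four steps. It expands $\chi_{\M,P}$ by the dragon Hall--Rado formula \cite[Theorem 5.2.4]{BES}, in the form given in \cite[Corollary 7.5]{LLPP}. It recognizes the index set as a matroid, the Dilworth truncation, by Edmonds' theorem on submodular functions \cite{Edmonds}. It shells the independence complex of that matroid \cite{PB}. Finally, it computes a weighted $h$-vector from the shelling. A second proof is contained in recent work of Liu, Liu, Yan and Zhang \cite[Corollary 2.6]{LLYZ}. They handle the weights by a sum over contractions, and they too rely on the dragon Hall--Rado formula, the exchange property of its index set, and shellability.

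We do not expand $\chi_{\M,P}$. Instead we let the matroid vary, and use two facts about principal truncations: any two of them commute (Lemma \ref{lem:commute}), and multiplying by a simplicial generator amounts to truncating (Lemma \ref{lem:truncate}). Now list each line $F$ of $\M$ exactly $\omega(F)$ times, and truncate along the members of the list in turn. If every step lowers the rank, the Snapper polynomial is a power of $1+q$. If some step does not, we remove it from the list and apply induction (Proposition \ref{prop:magic}).

These two lemmas and this induction are the whole proof of magic positivity, and we prove all three. We quote only the construction of $\chi(\M,-)$ and the textbook fact that a principal truncation is a matroid. Like the earlier proofs, ours obtains real-rootedness from Br\"and\'en's theorem, for which we also include a proof.

Lemma \ref{lem:truncate} is due to Backman, Eur and Simpson \cite[Theorem 3.2.3]{BES}, who proved it in terms of Minkowski weights. We derive it from the relations of the Chow ring by a computation in the spirit of Larson \cite[\S2]{Larson}. The induction is modeled on the classical deletion--contraction proof that the $h$-vector of a matroid is nonnegative; see \cite{Bjorner,PB}. Our contribution is to run it on the truncations of $\M$ itself, where commutativity does the work of the auxiliary matroid and its shelling.

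Li's independence formula is recovered as a by-product (Corollary \ref{cor:independence}). The same induction also gives Li's more general sufficient condition, originally proved by decomposing a discrete polymatroid into boxes.

\begin{theorem}[{\cite[Theorem 6.6]{Li}}; Theorem \ref{thm:saturated} below]
If $\omega(F)\geqslant\rk_{\M}(F)-1$ whenever $\omega(F)\neq0$, then $\chi_{\M,P}(q)$ is magic positive.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

This section treats principal truncations, the Euler characteristic of a matroid, and the magic basis. We fix a finite nonempty set $E$. Every matroid is loopless with ground set $E$, and the letters $S,T,U$ denote nonempty subsets of $E$.

\subsection{Matroids: principal truncations}

\begin{definition}
If $\rk_{\M}(S)\geqslant2$, the \emph{principal truncation} $\M_S$ is the matroid obtained by adding a new element freely to the flat $\cl_{\M}(S)$ and then contracting that element \cite[Chapter 7]{Oxley}. Its rank function is
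\begin{equation}\label{eq:rank}
  \rk_{\M_S}(T)=\min\{\rk_{\M}(T),\ \rk_{\M}(S\cup T)-1\}.
\end{equation}
If $\rk_{\M}(S)=1$, we put $\M_S\coloneqq\M$ and call the truncation \emph{idle}.
\end{definition}

By \eqref{eq:rank}, $\M_S$ is loopless and depends only on $\cl_{\M}(S)$. A truncation that is not idle lowers both the rank of the matroid and the rank of $S$ by exactly one.

\begin{lemma}\label{lem:commute}
For all $S$ and $T$, we have $(\M_S)_T=(\M_T)_S$.
\end{lemma}

\begin{proof}
Write $\rk=\rk_{\M}$. If $\rk(S)=1$, then $S$ also has rank $1$ in $\M_T$, and both sides are $\M_T$. The case $\rk(T)=1$ is symmetric, so let both ranks be at least $2$. If $\rk(S\cup T)=2$, then $S$ and $T$ have the same closure, and both sides are $\M_S=\M_T$. Otherwise \eqref{eq:rank} shows that none of the four truncations is idle, and that both sides have rank function
\[
  U\longmapsto\min\{\rk(U),\ \rk(S\cup U)-1,\ \rk(T\cup U)-1,\ \rk(S\cup T\cup U)-2\}.\qedhere
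\]
\end{proof}

Let $X$ be a finite multiset of nonempty subsets of $E$. By the lemma, truncating along the members of $X$ one after another gives a matroid $\M_X$ that does not depend on their order. In every order, the number of steps that are not idle is
\[
  d(\M,X)\coloneqq\rk(\M)-\rk(\M_X).
\]

\subsection{$K$-rings and Euler characteristics}\label{sec:K}

Let $R\coloneqq\Z[h_S:\varnothing\neq S\subseteq E]$. The Chow ring of $\M$ is the graded ring $A(\M)=R/J_{\M}$, where the ideal $J_{\M}$ is generated by
\begin{align}
  &h_{\{i\}} &&\text{for } i\in E,\tag{R1}\label{R1}\\
  &(h_S-h_{S\cup T})(h_T-h_{S\cup T}) &&\text{for all } S,T,\tag{R2}\label{R2}\\
  &h_T-h_{T\cup i} &&\text{whenever } \rk_{\M}(T\cup i)=\rk_{\M}(T).\tag{R3}\label{R3}
\end{align}
The relations \eqref{R3} identify $h_T$ with $h_{\cl_{\M}(T)}$, so this is the simplicial presentation of \cite[Appendix A]{LLPP}, which is the one used in \cite{Li}. We index by subsets so that only \eqref{R3} depends on $\M$. Note that $h_S\in J_{\M}$ when $\rk_{\M}(S)=1$.

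If $\M$ has rank $r$, then $A(\M)$ vanishes in degrees above $r-1$, and the degree map is the isomorphism $\deg_{\M}\colon A^{r-1}(\M)\to\Z$ with $\deg_{\M}(h_E^{r-1})=1$ \cite[\S5]{AHK}. We extend it by zero to the other degrees, and put
\[
  \langle p\rangle_{\M}\coloneqq\sum_{k\geqslant0}\deg_{\M}(p\,h_E^k)\qquad\text{for }p\in R.
\]
Thus $\langle1\rangle_{\M}=1$, and $\langle-\rangle_{\M}$ vanishes on $J_{\M}$. We extend this bracket linearly to coefficients in $\Q[q]$.

In \cite[\S1.5]{LLPP}, a ring isomorphism $\zeta_{\M}\colon K(\M)\to A(\M)$ with $\zeta_{\M}(\cL_F)=(1-h_F)^{-1}$ is constructed, and the Euler characteristic is defined by $\chi(\M,\xi)\coloneqq\langle\zeta_{\M}(\xi)\rangle_{\M}$. By definition, then,
\begin{equation}\label{eq:chi}
  \chi_{\M,P}(q)=\Big\langle\prod_F(1-h_F)^{-\omega(F)q}\Big\rangle_{\M}.
\end{equation}

\subsection{Magic positivity and real-rootedness}

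Let $\cC_d$ be the cone of nonnegative linear combinations of the polynomials $q^i(1+q)^{d-i}$ with $0\leqslant i\leqslant d$. Then $\cC_j\cC_k\subseteq\cC_{j+k}$. The generators of $\cC_d$ are monic of degree $d$, so each nonzero member of $\cC_d$ has degree $d$ and is magic positive.

\begin{theorem}[Br\"and\'en {\cite[Theorem 4.2]{Branden}}]\label{thm:branden}
If $0\neq f\in\cC_d$, then $\W f$ is real-rooted.
\end{theorem}

The proof below is the standard interlacing argument (see \cite{SV,BJM}), phrased in terms of arguments of complex numbers.

\begin{proof}
Put $A_{d,i}\coloneqq\W(q^i(1+q)^{d-i})$, so that $A_{0,0}=1$. Let $d\geqslant1$. Shifting $q$ by one gives $A_{d,d}=tA_{d,0}$, and the identity $(1+q)-q=1$ gives $A_{d,j+1}-A_{d,j}=(t-1)A_{d-1,j}$. Summing over $j$, we get $A_{d,0}=\sum_jA_{d-1,j}$, and hence
\[
  A_{d,i}=\sum_{j\geqslant i}A_{d-1,j}+t\sum_{j<i}A_{d-1,j}.
\]

Fix a complex number $t$ with argument $\theta\in(0,\pi)$. We claim that $A_{d,0}(t),\dots,A_{d,d}(t)$ are nonzero and have arguments $\varphi_0\leqslant\dots\leqslant\varphi_d\leqslant\varphi_0+\theta$. Assume this for $d-1$, and set $z_j=A_{d-1,j}(t)$ and $z_{d+j}=tz_j$ for $0\leqslant j<d$. Then $z_0,\dots,z_{2d-1}$ have weakly increasing arguments, and any $d+1$ consecutive terms lie in a sector of angle $\theta<\pi$. So $A_{d,i}(t)=z_i+\dots+z_{i+d-1}$ is nonzero, with an argument $\varphi_i$ between those of its first and last summands. To pass from $i$ to $i+1$, we add a summand of largest argument and then remove one of smallest argument. Neither operation decreases the argument of the sum. Since $\varphi_d=\varphi_0+\theta$, the claim follows.

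By the claim, no nontrivial nonnegative combination of the $A_{d,i}(t)$ is zero. The real polynomial $\W f$ therefore has no zero in the open upper half-plane.
\end{proof}

\section{Magic positivity of zonotopal classes}\label{sec:proof}

In this section we compare the Euler characteristics of $\M$ and $\M_S$, and deduce Theorem \ref{thm:main}.

\subsection{The Euler characteristic of a truncation}

\begin{lemma}[cf.\ {\cite[Theorem 3.2.3]{BES}}]\label{lem:truncate}
Suppose that $\rk_{\M}(S)\geqslant2$. Then
\begin{enumerate}
  \item $h_S\,J_{\M_S}\subseteq J_{\M}$, and
  \item $\langle h_S\,p\rangle_{\M}=\langle p\rangle_{\M_S}$ for every $p\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\rk=\rk_{\M}$. We need only consider a generator $h_T-h_{T\cup i}$ of $J_{\M_S}$ with $\rk(T)=k$ and $\rk(T\cup i)=k+1$, since all other generators lie in $J_{\M}$. The sets $T$ and $T\cup i$ have the same rank in $\M_S$. By \eqref{eq:rank} this rank must be $k$, which forces $\rk(S\cup T)=\rk(S\cup T\cup i)=k+1$. Hence $S\cup T$ and $T\cup i$ have the same closure $G$ in $\M$. In $A(\M)$, the relations \eqref{R2} for the pairs $(T,S)$ and $(T,\{i\})$ read
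\[
  (h_T-h_G)(h_S-h_G)=0,\qquad (h_T-h_G)(0-h_G)=0.
\]
Their difference is $h_S(h_T-h_{T\cup i})=0$.

(2) Let $r$ be the rank of $\M$. Truncating $r-2$ times along $E$ gives the matroid $\N$ with rank function $\min\{\rk,2\}$. The set $S$ spans $\N$, so $h_S-h_E\in J_{\N}$. Applying (1) at each step gives $h_E^{r-2}(h_S-h_E)\in J_{\M}$, so $\deg_{\M}(h_Sh_E^{r-2})=1$.

By (1), the map $p\mapsto\deg_{\M}(h_Sp)$ is a linear form on $A(\M_S)$. It vanishes outside degree $r-2$ and sends $h_E^{r-2}$ to $1$, so it equals $\deg_{\M_S}$. Replace $p$ by $p\,h_E^k$ and sum over $k$.
\end{proof}

\subsection{Magic positivity of the Euler characteristic}

For a finite multiset $X$ of nonempty subsets of $E$, put
\[
  h_X\coloneqq\prod_{S\in X}h_S,
  \qquad
  f(\M,X)\coloneqq\Big\langle\prod_{S\in X}(1+q\,h_S)\Big\rangle_{\M}\in\Z[q].
\]

\begin{proposition}\label{prop:magic}
For all $\M$ and $X$, the polynomial $f(\M,X)$ lies in $\cC_d$, where $d=d(\M,X)$.
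\end{proposition}

\begin{proof}
We use induction on $|X|$, for all matroids at once.

Suppose that $d=|X|$; this includes the case $X=\varnothing$. Then no step is idle, in any order. Any submultiset $I$ of $X$ may be taken first, so Lemma \ref{lem:truncate}(2) gives $\langle h_I\rangle_{\M}=\langle1\rangle_{\M_I}=1$. Expanding the product, we find $f(\M,X)=(1+q)^d$.

Suppose that $d<|X|$. Order $X$ arbitrarily. Some step is idle, say the one along $S$. Let $Y$ be $X$ with this member removed. Then $\M_Y=\M_X$, so $f(\M,Y)\in\cC_d$ by induction. If $\rk_{\M}(S)=1$, then $h_S\in J_{\M}$ and $f(\M,X)=f(\M,Y)$. Otherwise Lemma \ref{lem:truncate}(2) gives
\begin{equation}\label{eq:recursion}
  f(\M,X)=f(\M,Y)+q\,f(\M_S,Y).
\end{equation}
By Lemma \ref{lem:commute} we have $(\M_S)_Y=\M_X$, so $d(\M_S,Y)=d-1$. By induction $f(\M_S,Y)\in\cC_{d-1}$, and both terms on the right of \eqref{eq:recursion} lie in $\cC_d$.
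\end{proof}

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:zonotopal}
If $\cL_P$ is zonotopal in $K(\M)$, then $\chi_{\M,P}(q)$ is magic positive and $\hstar_{\M,P}(t)$ is real-rooted.
\end{theorem}

\begin{proof}
A line $F$ of $\M$ has rank $1$ in $\M_F$, so $h_F^2\in J_{\M}$ by Lemma \ref{lem:truncate}(1). Hence $(1-h_F)^{-q}=1+q\,h_F$ in $A(\M)$. Let $X$ contain each line $F$ with multiplicity $\omega(F)$. Then \eqref{eq:chi} says that $\chi_{\M,P}=f(\M,X)$. This polynomial has constant term $1$, so it is magic positive by Proposition \ref{prop:magic}. Theorem \ref{thm:branden} gives the second assertion.
\end{proof}

\subsection{An example and the independence formula}

The proof of Theorem \ref{thm:main} is now complete. We illustrate the recursion, and then connect it with the formula on which Li's proof is based.

\begin{example}
Let $\M$ be the Boolean matroid on $\{1,2,3\}$, and let $P$ be the hexagon $\Delta_{12}+\Delta_{13}+\Delta_{23}$. Truncating along $12$ and $13$ leaves a matroid of rank $1$, so $d=2$ and the step along $23$ is idle. Two applications of \eqref{eq:recursion} give
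\begin{align*}
  \chi_{\M,P}(q)&=f(\M,\{12,13\})+q\,f(\M_{23},\{12\})+q^2f(\M_{\{23,13\}},\{12\})\\
  &=(1+q)^2+q(1+q)+q^2 .
\end{align*}
This is $1+3q+3q^2$, the Ehrhart polynomial of the hexagon.
\end{example}

\begin{corollary}[{\cite[Theorem 1.2]{Li}}]\label{cor:independence}
If $\cL_P$ is zonotopal, then $\chi_{\M,P}(q)=\sum_Iq^{|I|}\prod_{F\in I}\omega(F)$, where $I$ runs over the sets of lines such that
\begin{equation}\label{eq:hall}
  \rk_{\M}\Big(\bigcup_{F\in J}F\Big)\geqslant|J|+1\qquad\text{for all }\varnothing\neq J\subseteq I.
\end{equation}
\end{corollary}

\begin{proof}
We argue as in \cite[Theorem 5.2.4]{BES}. Let $I$ be any multiset of nonempty subsets, and let $S\in I$. If $\rk_{\M}(S)=1$, then \eqref{eq:hall} fails and $\langle h_I\rangle_{\M}=0$. Otherwise \eqref{eq:rank} shows that \eqref{eq:hall} holds for $I$ in $\M$ exactly when it holds for $I\setminus\{S\}$ in $\M_S$. By Lemma \ref{lem:truncate}(2) and induction, $\langle h_I\rangle_{\M}$ is $1$ if \eqref{eq:hall} holds and $0$ if not. Now expand $\chi_{\M,P}(q)=\langle\prod_F(1+\omega(F)\,q\,h_F)\rangle_{\M}$.
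\end{proof}

\section{Saturated classes}\label{sec:saturated}

In this section we allow flats of higher rank. The class $\cL_P$ is \emph{saturated} when $\omega(F)\geqslant\rk_{\M}(F)-1$ for every $F$ with $\omega(F)\neq0$ \cite{Li}. Proposition \ref{prop:magic} already applies to sets of any rank, so we only need a substitute for the identity $(1-h_F)^{-q}=1+q\,h_F$.

\begin{lemma}\label{lem:series}
For each integer $a\geqslant0$ there are polynomials $c_k\in\cC_k$ such that, in $\Q[q][[x]]$,
\[
  (1-x)^{-aq}=\sum_{k\geqslant0}c_k(q)\,x^k(1+qx)^{a-k}.
\]
\end{lemma}

\begin{proof}
Put $u=x/(1+qx)$. Then $1+qx=(1-qu)^{-1}$ and $1-x=(1-(1+q)u)/(1-qu)$, so
\begin{align*}
  \log\frac{(1-x)^{-q}}{1+qx}
  &=(1+q)\log(1-qu)-q\log\big(1-(1+q)u\big)\\
  &=\sum_{n\geqslant1}\frac{u^n}{n}\big(q(1+q)^n-(1+q)q^n\big)
  =\sum_{n\geqslant2}\frac{u^n}{n}\sum_{i=1}^{n-1}q^i(1+q)^{n-i}.
\end{align*}
The coefficient of $u^n$ lies in $\cC_n$ for every $n$. Since $\cC_j\cC_k\subseteq\cC_{j+k}$, this remains true after we multiply by $a$ and exponentiate.
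\end{proof}

\begin{theorem}\label{thm:saturated}
If $\cL_P$ is saturated in $K(\M)$, then $\chi_{\M,P}(q)$ is magic positive.
\end{theorem}

\begin{proof}
Let $X$ contain each flat $F$ with multiplicity $\omega(F)$, and put $d=d(\M,X)$. Expand each factor of \eqref{eq:chi} by Lemma \ref{lem:series}, with $a=\omega(F)$. Repeated use of Lemma \ref{lem:truncate}(1) gives $h_F^{\rk_{\M}(F)}\in J_{\M}$, so only the terms with $k\leqslant\rk_{\M}(F)-1\leqslant\omega(F)$ survive. Therefore
\[
  \chi_{\M,P}(q)=\sum_{Z\subseteq X}c_Z(q)\,\Big\langle h_Z\prod_{S\in X\setminus Z}(1+q\,h_S)\Big\rangle_{\M}
  \qquad\text{with }c_Z\in\cC_{|Z|}.
\]
By Lemma \ref{lem:truncate}(2), the bracket is zero if the truncation along $Z$ has an idle step. Otherwise it equals $f(\M_Z,X\setminus Z)$, which lies in $\cC_{d-|Z|}$ by Proposition \ref{prop:magic}. So every summand lies in $\cC_d$, and the sum is nonzero because $\chi_{\M,P}(0)=1$.
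\end{proof}

\end{document}
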